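# Negativity in interacting integrable systems: exact dynamics and breakdown of the quasiparticle picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alba and Calabrese conjectured that, after a quench in any integrable system, the logarithmic negativity of two intervals follows the quasiparticle picture and equals half their Rényi-1/2 mutual information in the scaling limit. With interactions, this equality has been established only at early times. We compute the negativity at all times, rigorously and without replicas, in two interacting integrable models, and show that the conjecture is false. For the Rule 54 automaton we obtain a closed formula with logarithmic error. For intervals of length $\ell$ at distance $d\gg\ell$, the negativity has a peak of order $\ell$ whose height does not depend on $d$, while the mutual information is at most of order $\ell^2/d$. For the hard-rod XX Hamiltonian we obtain a variational formula, in which the late-time ratio of the two sides of the conjecture is $0.905\ldots$

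---

After a quantum quench, two finite regions of a large isolated system become entangled and later lose this entanglement to their surroundings. In integrable models the process is usually described by ballistic pairs of quasiparticles [1], a description first applied to the negativity in conformal field theory [2]. Alba and Calabrese [3] made it quantitative, tested it in free chains, and proposed that it holds in all integrable systems. It has since been extended, for free particles, to the moments and the operator form of the partial transpose [4,5]. The strongest result with interactions is due to Bertini, Klobas and Lu [6]. They derived the proposed relation between negativity and mutual information for adjacent regions in any local circuit, as long as the endpoints are causally disconnected, and asked when it ceases to hold. Rényi entropies are known not to grow according to the quasiparticle picture in interacting models [7,8], but this does not decide the question, because the relation holds in that regime anyway. Here we answer it by solving two interacting models at all times.

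*The logarithmic negativity* [9] and the Rényi-1/2 mutual information of two intervals $A_1,A_2$ are

$$
\mathcal E=\ln\|\rho_{A_1\cup A_2}^{T_2}\|_1,\qquad I=S_{A_1}+S_{A_2}-S_{A_1\cup A_2},\qquad S_X=2\ln\mathrm{Tr}\sqrt{\rho_X}.
$$

Here $T_2$ is the ordinary partial transpose of the spins in $A_2$. The intervals have $\ell$ sites each and are $d$ sites apart. We call the rest of the chain $B$, and refer to $A_1,A_2,B$ as the parties. The entropy $S_X$ is the negativity between $X$ and its complement, so a method for $\mathcal E$ also gives $I$.

*The quasiparticle picture* adds one triangular profile for each mode of velocity $v(k)$ and weight $\varepsilon(k)\ge0$. The two predictions of Ref. [3], at leading order in $\ell,d,t\to\infty$ with fixed ratios, are

$$
\mathcal E=\int\frac{dk}{2\pi}\,\varepsilon(k)\big[\max(d,2|v|t)+\max(d+2\ell,2|v|t)-2\max(d+\ell,2|v|t)\big],\tag{1}
$$

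$$
\mathcal E=I/2.\tag{2}
$$

With interactions, the position of a quasiparticle depends on how many others it has crossed. A rare density fluctuation can therefore change the number of shared pairs extensively. We will see that $\mathcal E$ and the three entropies in $I$ are dominated by different fluctuations.

*Sectors and norms.* Call $\phi=(V_1\otimes V_2\otimes V_B)(\alpha_{12}\otimes\beta_{1B}\otimes\gamma_{2B})$ a *pair state* if the $V$'s are isometries and $\beta,\gamma$ are unit vectors. Let $w(\phi)$ be the sum of the Schmidt coefficients of $\alpha$.

**Lemma.** *There are seminorms $\|\cdot\|_\pm$ on tripartite vectors that do not increase under products of local contractions, equal $w$ on pair states, and satisfy*

$$
\|\psi\|_-^2\le\big\|(\mathrm{Tr}_B|\psi\rangle\langle\psi|)^{T_2}\big\|_1\le\|\psi\|_+^2.
$$

All proofs are in the appendices. Suppose that $\psi$ is a sum of $\mathcal N$ pair states, called sectors, each obtained from $\psi$ by a product of local projectors. If sector $\mu$ has probability $p_\mu$ and its $\alpha$ has $\chi_\mu$ equal Schmidt coefficients, the Lemma gives

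$$
\max_\mu\ln(p_\mu\chi_\mu)\le\mathcal E\le\max_\mu\ln(p_\mu\chi_\mu)+2\ln\mathcal N.\tag{3}
$$

The lower bound is a form of the singlet-fraction bound [9]. The upper bound controls the coherences between sectors. Optimisation over flat sectors has a precedent in the fixed-area treatment of holographic negativity [10]. Large-deviation and hydrodynamic approaches to quenches are developed in Ref. [11].

We write $s(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$, we write $D(\nu\|\theta)$ for the binary relative entropy, and $[x]_+=\max(x,0)$.

*A cellular automaton.* Rule 54 [12] acts on qubits by $\sigma_x\mapsto\sigma_x\oplus(\sigma_{x-1}\vee\sigma_{x+1})$. One time step updates the even sites and then the odd ones. Its left- and right-moving solitons are delayed at each collision. We quench from the solvable states of Ref. [7], with even sites in $|0\rangle$ and odd sites in $\sqrt{1-\theta}\,|0\rangle+\sqrt\theta\,|1\rangle$, where $0<\theta<1$.

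Each odd site emits either nothing or a pair of solitons. Label these sources by a coordinate $y$, and consider a density profile $\nu(y)\in[0,1]$ equal to $\theta$ outside a bounded set. Define the *clock* $C(y)=\int_0^y(1+2\nu)$. For a cut at position $x$, let $i(x)\le j(x)$ solve

$$
i+j=x,\qquad C(j)-C(i)=2t.\tag{4}
$$

The region $(x,x']$ holds the right-movers with labels in $[i(x),i(x')]$ and the left-movers with labels in $[j(x),j(x')]$. Let $M[\nu]$ be the set of labels with one mover in $A_1$ and the other in $A_2$. Finally, put

$$
Z_\alpha(c)=(1-\theta)^\alpha e^{c}+\theta^\alpha e^{3c},\qquad L=\ell+d+t.
$$

**Theorem 1.** *For all $\ell\ge2$, $d\ge0$ and $t\ge1$, we have $\mathcal E=e(t)+O(\ln L)$, with a constant depending only on $\theta$, where*

$$
e(t)=\sup_\nu F[\nu],\qquad F[\nu]=\int_{M[\nu]}s(\nu)\,dy-\int D(\nu\|\theta)\,dy.\tag{5}
$$

*Explicitly,*

$$
e(t)=\Big[\inf_{a,b\ge0}\Big\{2\ell\ln\max\big(Z_{1/2}(-a),Z_1(b)\big)+d\ln Z_1(b-a)-4t(b-a)\Big\}\Big]_+.\tag{6}
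$$

Equation (5) also gives $S_X$ if $M$ is replaced by the labels with exactly one mover in $X$. For an interval of $\Lambda$ sites this yields, up to $O(\ln L)$,

$$
\Sigma(\Lambda,t)=\min_{0\le a\le a_1}\big\{2\Lambda\ln Z_{1/2}(-a)+8ta\big\},\qquad Z_{1/2}(-a_1)=1.\tag{7}
$$

The initial slope and saturation value of the entropy were found in Ref. [7]. Set $s_*=2\ln Z_{1/2}(0)$ and $\nu_*=\sqrt\theta/Z_{1/2}(0)$. Then $\Sigma$ reaches $s_*\Lambda$ exactly at $t=\Lambda(1+2\nu_*)/4$.

*Adjacent intervals.* For $d=0$, the leading term of $I/2$ is $\Sigma(\ell,t)-\Sigma(2\ell,t)/2$. For $t\le\ell/4$ it equals $e(t)=4a_1t$, in agreement with Ref. [6].

However, **Eq. (2) fails for every $\theta$**. The minimiser in (7) is unique by strict convexity, so the leading term of $I$ is continuously differentiable in $t$. In contrast, $e(t)$ is the positive part of a concave function that is positive at small $t$ and negative at large $t$. It therefore cannot be continuously differentiable at the time when it vanishes.

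The discrepancy can have either sign. Let $p>0$ solve $Z_1(p)=Z_{1/2}(0)$. Taking $(a,b)=(0,p)$ in (6) gives $e\le[s_*\ell-4pt]_+$.

- For $\theta=1/10$, this gives $e=0$ for $t\ge0.63\,\ell$, while $I$ is extensive until $t=0.75\,\ell$.
- For $\theta=1/2$, we have $I=O(\ln L)$ for $t\ge\ell$. Yet $e=\ell\ln2-4pt>0$ from $t=\ell$ until $t=\ell\ln2/(4p)\simeq1.04\,\ell$.

*Distant intervals.* Here the violation is unbounded. Minimising (6) at fixed $c=b-a$ gives

$$
e(t)=\big[\inf_c\{\ell\,\Phi(c)+d\ln Z_1(c)-4tc\}\big]_+,
$$

where $\Phi$ is finite, convex and independent of $\ell,d,t$. The choice $c=0$ shows that $e\le\ell\,\Phi(0)$. Equality holds when $4t$ is a subgradient of $\ell\Phi+d\ln Z_1$ at $0$. Hence, for every distance $d$,

$$
\max_t e(t)=\lambda_*\ell,\qquad \lambda_*=2\ln Z_1(a_*),\qquad Z_{1/2}(-a_*)=Z_1(a_*).\tag{8}
$$

For $\theta=1/2$, $\lambda_*=\frac12\ln2+2\ln\cosh(\frac18\ln2)\simeq0.354$.

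To find the shape of the peak, use $\ln Z_1(c)=(1+2\theta)c+2\theta(1-\theta)c^2+O(c^3)$. For $d/\ell\to\infty$ at fixed $\xi$, the minimiser is $c=O(\sqrt{\ell/d})$, and

$$
\frac{e(t)}{\ell}\to\Big[\lambda_*-\frac{\xi^2}{8\theta(1-\theta)}\Big]_+,\qquad 4t=(1+2\theta)d+\xi\sqrt{d\ell}.\tag{9}
$$

The area under $e(t)$ is finite for each $d$ and grows at least as $\ell^{3/2}d^{1/2}$. The area under (1) does not depend on $d$. Thus **Eq. (1) fails for every choice of $v(k)$ and $\varepsilon(k)\ge0$**.

The mutual information behaves differently. For $d\ge3\ell/\theta$ and every $t$,

$$
|I|\le\frac{9\ell^2}{\theta(1-\theta)\,d}+O(\ln L).\tag{10}
$$

Moreover, $I=O(\ln L)$ outside a time window of length $3\ell/2$. The ratio of the two peak heights therefore grows at least as $d/\ell$ in the scaling limit. The reason is that shifting the arrival of the pairs by $O(\ell)$ costs only $O(\ell^2/d)$. The negativity selects fluctuations that bring the pairs into the two intervals together, while $S_{A_1\cup A_2}$ selects fluctuations that prevent this.

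*A Hamiltonian system.* The failure is not due to discrete time or to the absence of dispersion. Consider the hard-rod XX chain [13],

$$
H=\frac12\sum_xP_{x-1}(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+)P_{x+2},\qquad P=|0\rangle\langle0|,
$$

quenched from the crystal $|\cdots100100\cdots\rangle$. It is integrable, and collisions displace its particles by one site.

The endpoints of the intervals divide the chain into two half-lines and finite regions of lengths $\ell_r$. Replace the finite regions by consecutive intervals $Y_r$ of variable lengths $y_r$, again flanked by two half-lines. For $r\le r'$ define

$$
n_{rr'}=n_{r'r}=\int_0^\pi\frac{dk}{2\pi}\,\big|\{z:\ z-t\sin k\in Y_r,\ z+t\sin k\in Y_{r'}\}\big|.
$$

Let $f_{rr'}=1-f_{r'r}\in[0,1]$ for $r\ne r'$. Call $(r,r')$ *shared* if one of the two regions is $A_1$ and the other is $A_2$.

**Theorem 2.** *As $\ell\to\infty$ with $d/\ell$ and $t/\ell$ fixed,*

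$$
\mathcal E=\max_{y,f}\Big\{\sum_{r<r'\ \mathrm{shared}}n_{rr'}s(f_{rr'})-\sum_{r<r'}n_{rr'}D(f_{rr'}\|\tfrac12)\Big\}+o(\ell),\tag{11}
$$

*subject to $\ell_r=y_r+n_{rr}+\sum_{r'\ne r}n_{rr'}f_{rr'}$ for every finite region. The same formula gives $S_X$ if "shared" means that exactly one of the two regions lies in $X$.*

For adjacent intervals, taking $t/\ell\to\infty$ after the scaling limit gives

$$
\mathcal E\sim\frac{2\ln2}{9\pi}\frac{\ell^2}{t},\qquad
\frac I2\sim\frac{3\zeta}{4\pi}\Big(\frac{1+z}{1+2z}\Big)^2\frac{\ell^2}{t},\tag{12}
$$

where $z>0$ solves $z(1+z)=\sqrt2$ and $\zeta=-2\ln z$. Therefore $2\mathcal E/I\to0.905\ldots$, and (2) fails for Hamiltonian dynamics as well.

As a check, for the ordinary XX chain quenched from the Néel state the constraint becomes $\ell_r=y_r$. The optimum is then $f=1/2$, and one recovers the free prediction of Ref. [3].

*Finite-size corrections.* The error in Theorem 1 is uniform, so the result extends beyond the ballistic regime. At $d=\ell^2$, for example, the negativity reaches $\lambda_*\ell(1+o(1))$ at a time when $I=O(\ln\ell)$. For Theorem 2 we prove only an $o(\ell)$ error.

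*Conclusions.* In both models the negativity is the largest value, over macroscopic fluctuations, of the entropy of the shared pairs minus the large-deviation cost. This rule reproduces the free and early-time results in the cases checked above, and it violates the conjecture of Ref. [3] at leading order. We expect a similar rule in other Bethe-ansatz models, such as the XXZ chain, but we have not proved it.

## Additional details for the two norms

Let $\Omega=\sum_{i=1}^\chi|ii\rangle$, and define

$$
\|\psi\|_-=\sup\big\|(\langle\Omega|\otimes1)(K_1\otimes K_2\otimes1_B)\psi\big\|.
$$

The supremum runs over $\chi$ and over contractions $K_j:\mathcal H_j\to\mathbb C^\chi\otimes\mathcal H_j'$. This is a seminorm that does not increase under local contractions.

The square of the expression is $\mathrm{Tr}(\rho Q)=\mathrm{Tr}(\rho^{T_2}Q^{T_2})$, where $\rho=\mathrm{Tr}_B|\psi\rangle\langle\psi|$ and $Q=(K_1\otimes K_2)^\dagger(|\Omega\rangle\langle\Omega|\otimes1)(K_1\otimes K_2)$. The operator $Q^{T_2}$ is a swap multiplied by contractions, so $\|Q^{T_2}\|\le1$. This proves the lower bound. For a pair state, choosing $K_j=V_j^\dagger$ in the Schmidt bases of $\alpha$ gives $\|\phi\|_-\ge w(\phi)$.

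Next, let $\|\psi\|_+$ be the infimum of $\sum_\mu w(\phi_\mu)$ over decompositions $\psi=\sum_\mu\phi_\mu$ into vectors of pair form, now allowing the $V$'s to be contractions. This too is a seminorm that does not increase under local contractions, and $\|\phi\|_+\le w(\phi)$. It remains to show that

$$
\big\|(\mathrm{Tr}_B|\phi\rangle\langle\phi'|)^{T_2}\big\|_1\le w(\phi)w(\phi').\tag{13}
$$

The contractions on parties 1 and 2 cannot increase the left side, so we drop them. The operator then factorises as $|\alpha\rangle\langle\alpha'|\otimes Y$, and the partial transpose of the first factor has trace norm $w(\phi)w(\phi')$.

In the Schmidt bases, $Y=(\tau_1\otimes\tau_2)^{1/2}K(\tau_1'\otimes\tau_2')^{1/2}$. Here $\tau_1,\tau_2$ are the diagonal marginals of $\beta,\gamma$, and $K=(V_B'^\dagger V_B)^T$ is a contraction. Put $Y_0=(\tau_1\otimes\tau_2)^{1/4}K(\tau_1'\otimes\tau_2')^{1/4}$. Hölder's inequality gives $\|Y_0\|_2\le1$, and

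$$
Y^{T_2}=(\tau_1\otimes\tau_2')^{1/4}\,Y_0^{T_2}\,(\tau_1'\otimes\tau_2)^{1/4}.
$$

Partial transposition preserves the 2-norm. Hölder's inequality with exponents $4,2,4$ therefore gives $\|Y^{T_2}\|_1\le1$, which proves (13) and the Lemma.

## Additional details for Rule 54

*Solution of the automaton.* Let $u$ count half steps. For $x+u$ even, write $\sigma(x,u)$ for the spin. The rule and the initial data are

$$
\sigma(x,u+1)\oplus\sigma(x,u-1)=\sigma(x-1,u)\vee\sigma(x+1,u),\qquad\sigma(2m,0)=0,\quad\sigma(2m-1,1)=\omega_m.
$$

Set $h_m=1+2\omega_m$ and $C_m-C_{m-1}=h_m$. This clock is a microscopic version of the known correspondence with $T\bar T$-deformed theories [14]. We claim that

$$
\sigma(x,u)=0\iff(x,u)=(i+j,\ C_j-C_i)\ \text{ for some integers }i,j.\tag{14}
$$

The pattern (14) matches the initial data, so it suffices to check that it obeys the rule. In column $x=i+j-1$, consecutive zeros lie at $u_0=C_{j-1}-C_i$ and $u_0+h_i+h_j$. Between these heights, column $x-1$ has a single zero, at $u_0+h_i$. Column $x+1$ also has a single zero, at $u_0+h_j$. The right side of the rule thus vanishes only when $h_i=h_j$ and $u=u_0+h_i$.

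For $\omega_i+\omega_j=0,1,2$, column $x$ reads $00$, $010$, $0110$. The left side reads $(0)$, $(1,1)$, $(1,0,1)$ respectively, and the two sides agree.

*One mover per site.* The configuration at time $t$ consists of the rows $2t$ and $2t+1$. Put $\delta(i,j)=C_j-C_i-2t$. Since $\delta$ is strictly increasing along a column, each $x$ has a unique $(i_x,j_x)$ with

$$
i+j=x,\qquad\delta(i,j-1)\le0<\delta(i-1,j).\tag{15}
$$

Its value $\delta_x=\delta(i_x,j_x)$ lies in $\{-2,\dots,3\}$. Any point with $\delta\in\{0,1\}$ satisfies (15). Hence, by (14), $\sigma_x=0$ exactly when $\delta_x\in\{0,1\}$.

Condition (15) also gives the step from $x$ to $x+1$:

- If $\delta_x\le0$, then $j$ advances and $\delta_{x+1}=\delta_x+1+2\omega_{j_x+1}$. We say that site $x+1$ holds left-mover $j_x+1$.
- If $\delta_x\ge1$, then $i$ advances and $\delta_{x+1}=\delta_x-1-2\omega_{i_x+1}$. We say that site $x+1$ holds right-mover $i_x+1$.

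In all six cases, exactly one of the two possible values of $\delta_{x+1}$ lies in $\{0,1\}$. So, given $\delta_x$, the spin $\sigma_{x+1}$ and the bit it holds determine each other. By iteration, given $\delta_x$, the configuration on $(x,x']$ and the two words $\omega_{(i_x,i_{x'}]}$, $\omega_{(j_x,j_{x'}]}$ determine each other.

*Sectors.* Place the endpoints of the intervals at $x_1,\dots,x_4=-\ell-\frac d2,-\frac d2,\frac d2,\ell+\frac d2$, up to rounding. By the strict light cone we may set $\omega_m=0$ for $|m|>3L$. Far to the left and right, $(i_x,j_x,\delta_x)$ is then independent of $\omega$.

A sector fixes $(i_k,j_k)$ at each cut $x_k$. It also fixes the number of ones in each segment obtained by dividing the labels at $i_k-1,i_k,j_k-1,j_k$. There are $L^{O(1)}$ sectors.

Condition (15) depends only on these counts. A nonempty sector therefore contains all strings with the given counts, all with the same amplitude and the same $\delta_{x_k}$. Each segment has its right-movers in one region and its left-movers in one region. The configuration of each party is an injective function of the words it holds. The sector is thus a pair state, with one maximally entangled factor for each segment split between two parties.

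Now project each region onto the configurations that it takes in this sector, and decode a surviving string from left to right. The first region starts with the correct $(i,j,\delta)$. It therefore has the correct counts and passes the correct $(i,j,\delta)$ to the next region, and so on. The product of these projectors thus selects exactly the sector, and (3) applies.

If the segments have lengths $n$ and contain $m$ ones, Stirling's formula gives

$$
\ln(p_\mu\chi_\mu)=\sum_{\rm shared}n\,s(m/n)-\sum_{\rm all}n\,D(m/n\|\theta)+O(\ln L).
$$

To compare with (5), note that the clock has slope between 1 and 3. Changing it uniformly by $O(1)$ moves the solution of (4) by $O(1)$.

- Given a sector, take $\nu=m/n$ on each segment. Its clock agrees with $C_m$ at the division points and $|\delta_{x_k}|\le3$. Hence $F[\nu]=\ln(p_\mu\chi_\mu)+O(\ln L)$.
- Given $\nu$, choose $\omega$ whose partial sums follow $\int\nu$ within one unit. The cuts and counts of its sector are within $O(1)$ of those of $\nu$. Concavity of $s$ and $-D$ gives $\ln(p_\mu\chi_\mu)\ge F[\nu]-O(\ln L)$.

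This proves (5), for $\mathcal E$ and for $S_X$.

*Closed form.* Use now the continuum cuts (4), which are nondecreasing in $x$. We have $M=[j_1,j_2]\cap[i_3,i_4]$. If $M$ has zero length then $F\le0$, whereas $\nu\equiv\theta$ always gives $F\ge0$. Suppose that $M=[m_-,m_+]$ has length $n>0$, and consider the five consecutive blocks

$$
O_-=[i_1,i_2],\quad G_-=[i_2,m_-],\quad M,\quad G_+=[m_+,j_3],\quad O_+=[j_3,j_4].
$$

Each $G_\pm\cup M$ is contained in some $[i_k,j_k]$, so its clock length is at most $2t$. Each $G_\pm\cup O_\pm$ contains some $[i_k,j_k]$, so its clock length is at least $2t$. Moreover,

$$
j_3-i_2=d+(j_2-i_3)\ge d+n,\qquad j_4-i_1=2\ell+d-(i_4-j_1)\le2\ell+d-n.
$$

Let $g$ and $o$ be the mean lengths of $G_\pm$ and $O_\pm$. Let $\nu_M,\nu_G,\nu_O$ be the mean densities on $M$, $G_-\cup G_+$ and $O_-\cup O_+$. By Jensen's inequality, $F$ is at most

$$
n\big[s(\nu_M)-D(\nu_M\|\theta)\big]-2gD(\nu_G\|\theta)-2oD(\nu_O\|\theta),\tag{16}
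$$

where

$$
g\ge d/2,\qquad n+g+o\le\ell+d/2,\tag{17}
$$

$$
n(1+2\nu_M)+g(1+2\nu_G)\le2t\le g(1+2\nu_G)+o(1+2\nu_O).\tag{18}
$$

Conversely, given such data, arrange constant blocks $O,G,M,G,O$ symmetrically about the origin, with density $\theta$ elsewhere. The interval $[-n/2,(d+n)/2]$ has clock length at most $2t$, so $i_3\le-n/2$. The interval $[n/2,\ell+(d-n)/2]$ has clock length at least $2t$, so $i_4\ge n/2$. By reflection, $j_1\le-n/2$ and $j_2\ge n/2$. The central block is thus shared, and $F$ is at least (16).

Hence $e(t)$ is the positive part of the maximum of (16). In terms of lengths and particle numbers, this is a concave problem on a compact convex set. We may therefore impose (18) with multipliers $2a,2b\ge0$ and exchange the maximum and the infimum [15]. Maximising over the densities gives

$$
2n\ln Z_{1/2}(-a)+2g\ln Z_1(b-a)+2o\ln Z_1(b)-4t(b-a).
$$

Since $Z_1(b)\ge\max(1,Z_1(b-a))$, maximising over (17) gives (6).

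Two special values were used in the main text. In both, $d=g=0$ and $o=\ell-n$.

- For $t\le\ell/4$, take $\nu_M=\sqrt\theta\,e^{-3a_1}$, $n(1+2\nu_M)=2t$ and $\nu_O=\theta$. This attains the upper bound $4a_1t$ given by $(a,b)=(a_1,0)$.
- For $\theta=1/2$, take $\nu_M=1/2$, $\nu_O=e^{3p}/(2\sqrt2)$ and $o(1+2\nu_O)=2t$. Here $p\simeq0.1664$ and $1+2\nu_O\simeq2.165$. These data satisfy (17) and (18) in the stated time window and attain $\ell\ln2-4pt$.

*One interval.* For an interval $(x_1,x_2]$ of length $\Lambda$, the shared labels form the symmetric difference of $[i_1,j_1]$ and $[i_2,j_2]$. This set has length at most $\Lambda$ and clock length at most $4t$. Therefore

$$
\sup F\le\max\{n[s(\nu)-D(\nu\|\theta)]:\ n\le\Lambda,\ n(1+2\nu)\le4t\}=\Sigma(\Lambda,t),
$$

where the last equality follows from the same duality.

The bound is attained. If the clock constraint is saturated at the optimum, centre blocks of length $n/2$ and density $\nu$ at $x_1/2$ and $x_2/2$. Otherwise $n=\Lambda$ and $\nu=\nu_*$. In that case take two blocks of length $\Lambda/2$ and density $\nu_*$, and separate them by a stretch of density $\theta$. Choose its length so that one block and the stretch together have clock length $2t$, and centre the arrangement at $(x_1+x_2)/4$. This proves (7).

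*Proof of (10).* For $X=A_1\cup A_2$, the shared set has length at most $2\ell$ and clock length at most $8t$. So $\sup F\le2\Sigma(\ell,t)$, and $I\ge-O(\ln L)$. For the upper bound, put

$$
q=\tfrac\ell2(1+2\nu_*),\qquad2t_-=q+\tfrac12(d-\ell)(1+2\theta),\qquad2t_+=2q+\tfrac d2(1+2\theta).
$$

Then $2(t_+-t_-)=\ell(1+\nu_*+\theta)\le3\ell$.

For $t\le t_-$, the optimal one-interval profiles have $j_k-i_k\le d/2$. The profiles for $A_1$ and $A_2$ then fit side by side, and $I=O(\ln L)$.

For $t>t_-$, use the sequence of blocks $U,W,U,U_0,U,W,U$. Here $U$ has length $\ell/2$ and density $\nu_*$, $W$ has length $d/2$ and density $\nu'=\theta-2[t_+-t]_+/d$, and $U_0$ has density $\theta$ and clock length $2[t-t_+]_+$. The assumption $d\ge3\ell/\theta$ ensures $\nu'\ge0$.

The endpoints of the blocks in the first group $U,W,U$ are $i_1,\dots,i_4$. Those of the second group are $j_1,\dots,j_4$. All four $U$ blocks are shared with the complement, so $F=2s_*\ell-d\,D(\nu'\|\theta)$. Since $\Sigma(\ell,t)\le s_*\ell$,

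$$
I\le d\,D(\nu'\|\theta)+O(\ln L)\le\frac{4[t_+-t]_+^2}{\theta(1-\theta)d}+O(\ln L).
$$

This proves (10) and the statement about the time window.

## Additional details for the hard-rod chain

*Mapping to fermions.* Keep only the initial particles at sites $3j$ with $|j|\le R\ell$, for a large constant $R$. By the Lieb–Robinson bound [16], this changes the reduced state by $e^{-cR\ell}$ in trace norm, for some $c>0$. The relevant dimensions are at most $2^{2\ell}$, so for large $R$ the change in $\mathcal E$ and $S_X$ is $o(1)$.

Send the $j$-th particle from position $x$ to position $x-j$. This standard squeezing map [13] turns $H$ into free hopping with dispersion $\cos k$. It turns the physical state $\Psi$ into the evolved Néel state $\psi$.

For each cut $x_k$, let $N_k$ be the index of the last particle at or to the left of $x_k$. Let $\epsilon_k$ be the spin at $x_k+1$, and set $X_k=x_k-N_k-\epsilon_k$. Fixing $(N,\epsilon)$ is a product of local projectors, and there are polynomially many such sectors.

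For squeezed cuts $X$, let $P_N$ fix the index of the last particle at or to the left of each $X_k$ to be $N_k$. Up to local isometries, the sector $(N,\epsilon)$ of $\Psi$ is $P_N\psi$, further projected onto an occupied site $X_k+1$ whenever $\epsilon_k=1$. In particular, $P_N\psi$ itself is the sector $\epsilon=0$ for the physical cuts $X_k+N_k$.

*Comparison with a pair state.* Divide the initially occupied range into blocks of even length $\Delta\simeq\ell^{2/3}$. On each block take the orthonormal plane waves $e_k$, with $k\in2\pi\mathbb Z/\Delta$. The Néel state fills the orbitals $(e_k+e_{k+\pi})/\sqrt2$ for $0\le k<\pi$.

Let $u_k$ be the evolved wave, $x_0$ the centre of its block, and $v_k=-\sin k$. The Heisenberg position is $\hat x+t\hat v$. The vector $(\hat v-v_k)e_k$ is supported at the edges of the block and has norm $\Delta^{-1/2}$. Therefore

$$
\|(\hat x-x_0-v_kt)u_k\|\le\Delta+t\Delta^{-1/2}=O(\Delta).
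$$

Assign each wave to the squeezed region $r$ containing $x_0+v_kt$, and let $\Pi_r$ project onto that region. At fixed $k$ these points are spaced by $\Delta$. Chebyshev's inequality then gives $\sum\|(1-\Pi_r)u_k\|^2=O(1)$ for each $k$, and $O(\Delta)$ in total. One shorter block, if needed, adds at most $\Delta$.

Introduce one abstract mode for each wave, placed in its assigned region. Let $J$ be the isometry sending these modes to the $u_k$. Write $J=J_0+K$, where $J_0$ is the part that is block diagonal in the regions. Then $J_0$ is a contraction, $\|K\|_2^2=O(\Delta)$, and $\operatorname{rank}K=O(\ell)$. Thus $\|K\|_1=O(\ell^{5/6})$, uniformly in the cuts.

Let $\Gamma$ denote second quantisation. We have $\psi=\Gamma(J)\phi$ and $\phi=\Gamma(J^\dagger)\psi$, where $\phi$ is a product of pairs, each containing one particle shared equally between two modes. By Riemann summation, $n_{rr'}+o(\ell)$ of these pairs join regions $r$ and $r'$, provided that the cuts are far from the ends of the crystal.

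Decompose $\phi=\sum_m\phi_m$ by fixing, for each $r<r'$, the number $m_{rr'}$ of these pairs whose particle is in $r$. This is again done by local projectors, which we denote by $Q_m$. Fermionic signs within one group $(r,r')$ can be absorbed into a local unitary, and signs between groups depend only on $m$. So $\phi_m$ is a pair state. By Stirling's formula, $\ln w(\phi_m)^2$ is the expression maximised in (11), up to $o(\ell)$, with $f=m/n$.

The vector $\phi_m$ has definite indices $N_k(m)$. The constraints in (11) say that the points $X_k+N_k(m)$ have the correct physical spacings.

*Control of the error.* Apply the identity

$$
\Gamma(A+|\xi\rangle\langle\eta|)=\Gamma(A)+c^\dagger(\xi)\Gamma(A)c(\eta)
$$

successively to the singular vectors of $K$. Split each fermion operator among the at most five regions. Including the Jordan–Wigner parities, it becomes a sum of products of local contractions with total coefficient at most $\sqrt5$. The operator $\Gamma(J_0)$ is itself a product of local contractions, and it conserves the particle number of each region.

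Consequently, $\Gamma(J)$ and $\Gamma(J^\dagger)$ are sums of products of local contractions. The terms of order $n$ in $K$ have total coefficient at most $(5\|K\|_1)^n/n!$, and they change each $N_k$ by at most $n$. All terms together have weight $e^{o(\ell)}$. Those with $n>\ell/\sqrt{\ln\ell}$ have weight smaller than $e^{-C\ell}$ for every $C$.

Both seminorms are at most $e^{O(\ell)}$ on the vectors involved. Applying the expansion to $P_N\psi=\sum_mP_N\Gamma(J)\phi_m$ and to $\phi_m=\sum_NQ_m\Gamma(J^\dagger)P_N\psi$ therefore gives

$$
\|P_N\psi\|_+\le e^{o(\ell)}\max_m w(\phi_m)+e^{-C\ell},\qquad
w(\phi_m)\le e^{o(\ell)}\max_N\|P_N\psi\|_-+e^{-C\ell}.\tag{19}
$$

Both maxima are restricted to $\max_k|N_k-N_k(m)|\le\ell/\sqrt{\ln\ell}$.

*Proof of (11).* For the upper bound, sum the first inequality in (19) over the sectors of $\Psi$. The contributing $(X,m)$ satisfy $X_k+N_k(m)=x_k+o(\ell)$. The modes move by at most $t$, so $X_k=2x_k/3+O(\ell)$ with a constant independent of $R$. These cuts are therefore far from the ends of the crystal. The constraints hold up to $o(\ell)$, and the rescaled variables lie in a compact set on which all functions in (11) are continuous. The Lemma then bounds $\mathcal E$ from above by (11).

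For the lower bound, choose $(X,m)$ approximating a maximiser of (11). A common translation of the $X_k$ by $a$ shifts $X_k+N_k(m)$ by $3a/2+o(\ell)$, so we can arrange $X_k+N_k(m)=x_k+o(\ell)$. The second inequality in (19) then bounds $\|\Psi\|_-$ from below, for physical cuts within $o(\ell)$ of the required ones.

Moving one qubit between parties changes $\|\cdot\|_-$ by at most a factor 2. To see this, project that qubit onto its two basis states and use the triangle inequality. Restoring the cuts thus costs $e^{o(\ell)}$. This proves Theorem 2.

*Proof of (12).* For $t\gg\ell$, only small values of $\sin k$ contribute to $n_{12}$ and $n_{rr}$. Up to a relative error $O(\ell^2/t^2)$,

$$
n_{12}=\frac{y_1y_2}{2\pi t},\qquad n_{rr}=\frac{y_r^2}{4\pi t}.
$$

Since $y_r=2n_{rr}+\sum_{r'\ne r}n_{rr'}$, the constraint reads $\ell=\frac32y_r+\sum_{r'\ne r}n_{rr'}(f_{rr'}-\frac12)$.

For the negativity, the choice $f\equiv1/2$, $y_r=2\ell/3$ gives the value in (12). At the optimum, the gain is at most $n_{12}\ln2=O(\ell^2/t)$, so the cost is also $O(\ell^2/t)$. The bound $D(f\|\frac12)\ge2(f-\frac12)^2$ and the Cauchy–Schwarz inequality force $y_r=\frac23\ell\,[1+O(\sqrt{\ell/t})]$. The gain $n_{12}\ln2$ then gives the matching upper bound.

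For the entropy of an interval of length $\Lambda$, let $n_0$ be the number of internal pairs and $n$ the number of shared pairs. By concavity we may use one fraction $f$ for all shared pairs. Then $y=n+2n_0$ and $\Lambda=n(1+f)+3n_0$, so the quantity to maximise is

$$
(\Lambda-3n_0)\,\frac{2s(f)-\ln2}{1+f}.
$$

We have $\max_f\{2s(f)-\ln2-\zeta(1+f)\}=2\ln[z(1+z)/\sqrt2]=0$. The fraction above therefore has maximum $\zeta$, attained only at $f_*=z/(1+z)$. As $t/\Lambda\to\infty$, the optimum has $f\to f_*$ and $y/\Lambda\to1/(1+f_*)$. Hence the leading term of the entropy is

$$
S(\Lambda)=\zeta\Lambda-\frac{3\zeta\Lambda^2}{4\pi t(1+f_*)^2}\,(1+o(1)).
$$

Inserting this in $I/2=S(\ell)-S(2\ell)/2$ gives (12). With $z\simeq0.79004$ and $\zeta\simeq0.47133$, the limiting ratio is $2\mathcal E/I=8(1+f_*)^2\ln2/(27\zeta)\simeq0.905$.
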